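\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}
\let\on=\operatorname
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\x{\times}
\def\ox{\otimes}
\def\p{\partial}
\def\de{\delta}
\def\om{\omega}
\def\Om{\Omega}
\def\fg{\mathfrak g}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\bg{\mathbf g}
\def\bh{\mathbf h}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\bR{\mathbf R}
\def\bX{\mathbf X}
\def\sD{\mathsf D}
\def\sI{\mathsf I}
\def\sJ{\mathsf J}
\def\Vect{\on{Vect}}
\def\Diff{\on{Diff}}
\def\Ad{\on{Ad}}
\def\On{\on{O}(n)}
\def\loc{\on{loc}}
\def\germ{\on{germ}}
\def\cont{\on{cont}}
\def\<{\langle}
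\def\>{\rangle}

\title[The kernel of Losik's map]{The kernel of Losik's map and the continuous cohomology of $\Diff\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
If the real cohomology of a connected oriented $n$-manifold $M$ ends in degree $q$, a construction of Losik gives a map $H^m(W_n,\On)\to H^{m-q}_{\cont}(\Diff M,H^q(M))$. It is proved that, for all $M$ and all $m>0$, its kernel lies in the ideal generated by the Pontrjagin classes. For closed hyperbolic manifolds of dimension at least $3$ the kernel is the whole ideal, so the monomorphism theorem stated by Losik for $m>2n$ fails in each dimension $n\ge4$. For $M=\R^n$ the map is an isomorphism in all degrees.
\end{abstract}
\maketitle

\section{Introduction}
Consider a connected oriented manifold $M$ of dimension $n$, the group $D$ of its diffeomorphisms with the compact-open $C^\infty$-topology, and the subgroup $D_+$ preserving the orientation. The letter $G$ stands for either group, $W_n$ for the Lie algebra of formal vector fields, and $q$ for the largest integer with $H^q(M)\ne0$.

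Extending the cocycles of Bott (\cite{B}), Losik (\cite{L}) defined a map
$$
L_M:H^m(W_n,\On)\to H^{m-q}_{\cont}(G,H^q(M)).
$$
He stated that it is injective for $m>2n$ when $M$ is acyclic ($q=0$) or closed ($q=n$). For closed $M$, Nariman (\cite{N}) has recently identified $H^*_{\cont}(G,\R)$, as a graded vector space, with the equivariant cohomology of the section space of Bott, Segal and Haefliger. He also records that the injectivity assertion used in \cite[Remark 4.7]{L} is false; see the introduction and Remark 7.3 of \cite{N}. This raises the question of how much of Losik's theorem is true.

Denote by $\cP$ the ideal of $H^*(W_n,\On)$ generated by the Pontrjagin classes. We prove that $\ker L_M\subset\cP$ in all positive degrees, with no hypothesis on $M$ (Theorem \ref{main}). This bound is the best possible: if $M$ is closed and hyperbolic and $n\ge3$, then $\ker L_M=\cP$ in positive degrees (Theorem \ref{hyp}). It follows that $L_M$ is injective for every $M$ when $2n<m\le2n+4$, and when $m>2n$ and $n\le3$. It also follows that Losik's statement is false for $m=2n+5$ and every $n\ge4$ (Corollary \ref{range}). At the other extreme, we prove that for $M=\R^n$ the map is a ring isomorphism
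$$
H^*(W_n,\On)\cong H^*_{\cont}(\Diff\R^n,\R)
$$
(Theorem \ref{Rn}). This is the analogue, for continuous cochains on the group, of Haefliger's computation of the differentiable cohomology of the pseudogroup of $\R^n$ (\cite{H3}; compare \cite{Se}).

The main step is to pass from cochains that are merely continuous to cochains of the Lie algebra $\Vect M$. For closed $M$ such a passage is given by a theorem of Brown and Szczarba on Lie groups (see \cite[Theorem 3.8]{N}). For open $M$ the group $D$ is not a Lie group, and a continuous cochain need not be determined by the behaviour of its arguments on any compact set. We remove the dependence on the complement of a compact set by an argument on bounded cocycles in the spirit of Mather (\cite{Ma}) and Matsumoto and Morita (\cite{MM}). We then smooth the cochain by averaging. Quasi-invariant measures on groups of diffeomorphisms of finite smoothness are due to Shavgulidze (\cite{Sh}). We need measures on $C^\infty$-diffeomorphisms, and we obtain them by an iteration of Nash--Moser type.

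Section \ref{prel} contains the definition of $L_M$, the computation of the kernel of $H^*(W_n,\On)\to H^*(W_n)$, and a nonvanishing statement for $\Vect M$. In section \ref{smoothing} we compare local continuous cochains with cochains of $\Vect M$ (Theorem \ref{vanEst}). In section \ref{open} we compare arbitrary continuous cochains with local ones (Theorem \ref{localization}). The main results are obtained in section \ref{results}.

All manifolds are smooth and second countable, and they have no boundary unless we say otherwise. Cohomology has real coefficients. Lie algebra cochains are continuous, the product in $D$ is composition, and $\Vect M$ carries the corresponding bracket, which is minus the usual one. For open $M$ the paper \cite{L} refers to the finer topology of \cite{KM}, which we do not consider. For closed $M$ the two topologies agree.

\section{Preliminaries}\label{prel}
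\subsection{The cohomology $H^*(W_n,\On)$}
For $1\le i\le n$ let $c_i\in C^{2i}(W_n)$ be the trace of the $i$th power of the formal curvature ($\Psi_i$ in \cite{L}). Let $h_i$ be its standard primitive, which is $\On$-basic for odd $i$. For a set $I$ and a multiset $J$ of indices, $h_I$ and $c_J$ are the corresponding products and $|J|$ is the sum of the entries of $J$. One has $c_J=0$ for $|J|>n$. We use the Vey bases (\cite{F}, \cite{God}).
\begin{enumerate}
\item[(a)] A basis of $H^*(W_n)$ is formed by $1$ and the $h_Ic_J$ with $I\ne\emptyset$, $|J|\le n<\min I+|J|$ and $\min I\le\min J$.
\item[(b)] A basis of $H^*(W_n,\On)$ is formed by two families. The first consists of the $c_J$ with $|J|\le n$ and all entries even. The second consists of the $h_Ic_J$ such that $I$ is a nonempty set of odd indices, $|J|\le n<\min I+|J|$, and no odd entry of $J$ is less than $\min I$.
\end{enumerate}
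The ideal $\cP=\oplus\cP^m$ is generated by $c_2,c_4,\dots$.

\begin{lemma}\label{algebra}
The kernel of $H^*(W_n,\On)\to H^*(W_n)$ is $\cP$. One has $\cP^m=0$ for $2n<m\le2n+4$, and for all $m>2n$ if $n\le3$. If $n\ge4$, then $h_3c_2c_{n-2}$ is a nonzero element of $\cP^{2n+5}$.
\end{lemma}
\begin{proof}
Since $c_{2i}=dh_{2i}$, the ideal $\cP$ lies in the kernel. Let $x=h_Ic_J$ belong to the second family in (b). Put $i=\min I$ and $j=\min J$, and let $J'$ be $J$ with one entry $j$ removed. There are three cases.

(1) $j\ge i$. Then $x$ belongs to the basis (a) and has no even $h$-index.

(2) $j<i$ and $i+|J'|>n$. Then $j$ is even and $h_Ic_{J'}$ is a cocycle, so $x\in\cP$.

(3) $j<i$ and $i+|J'|\le n$. Then $j$ is even, and the formula for $d(h_jh_Ic_{J'})$ shows that in $H^*(W_n)$
$$
x=\sum_{k\in I}\pm h_jh_{I\setminus k}\,c_kc_{J'}.
$$
The nonzero terms belong to the basis (a), and the term $k=i$ is nonzero. In this term the least odd $c$-index is smaller than all odd $h$-indices, whereas no term with $k>i$ has that property. Moreover the term $k=i$ determines $x$.

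Hence $1$ and the elements of types (1) and (3) have independent images. So the kernel is $\cP$, and it is spanned by the elements of type (2) and the $c_J\ne1$. In case (2) we have $J'\ne\emptyset$, so $n\ge|J|\ge4$. Also $|J|\ge n+3-i$, so $\deg x\ge2i-1+2|J|\ge2n+5$. Finally, $h_3c_2c_{n-2}$ is a basis element of type (2) when $n\ge4$.
\end{proof}

\subsection{The map $L_M$}\label{defL}
Let $S(M)$ be the space of frames of infinite order and put $Z=S(M)/\On$. These spaces are projective limits of finite-dimensional manifolds. Forms on them, and continuous cochains with values in such forms, are understood to have finite jet order. The Gelfand--Kazhdan form identifies $C^*(W_n)$ with the complex of forms on $S(M)$ invariant under local diffeomorphisms. Thus a cochain $x\in C^*(W_n,\On)$ gives an invariant form $\om_x$ on $Z$ (\cite[section 2]{L}). A Riemannian metric gives a section $\tilde\sigma:M\to Z$, which is a homotopy equivalence.

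Let $C^*(G;\Om^*(Z))$ be the total complex of continuous homogeneous cochains of $G$ with values in forms on $Z$. Exact forms make up a closed subspace, and a surjection of Fr\'echet spaces has a continuous section. Hence the de Rham cohomology of $C^p(G,\Om^*(Z))$ is $C^p(G,H^*(M))$. So the total complex is quasi-isomorphic to its subcomplex with values in forms of degree $<q$ and closed $q$-forms. The latter maps onto $C^{*-q}(G,H^q(M))$, and $L_M(x)$ is the image of the class of $\om_x$. Up to sign, this is the class constructed in \cite[Theorem 3.3]{L}. In particular:
\begin{equation}\label{Lzero}
\parbox{0.85\textwidth}{$L_M(x)=0$ if and only if $\om_x$ is cohomologous to a cochain with values in forms of degree $<q$ and exact $q$-forms.}
\end{equation}

\subsection{The cohomology of $\Vect M$}
Contracting $\om_x$ with the lifts $\tilde X$ of vector fields and pulling back by $\tilde\sigma$, one gets a cocycle $F(x)$ of the diagonal complex $C^*_\Delta(\Vect M;\Om^*(M))$ of \cite{L}. For a smooth $q$-cycle $z$ in $M$, its integral is the cocycle
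$$
\eta_{x,z}(X_1,\dots,X_{m-q})=\int_z\tilde\sigma^*\bigl(\om_x(\tilde X_1,\dots,\tilde X_{m-q},\,\cdot\,)\bigr),\qquad m=\deg x,
$$
of the complex $C^*(\Vect M)$.

Let $Y_n$ be the restriction of the universal $\on{GL}_n(\mathbb C)$-bundle to the $2n$-skeleton of the Grassmannian. It is $2n$-connected, it has the rational homotopy type of a wedge of spheres, and $H^*(Y_n)=H^*(W_n)$ (\cite{F}). Let $E\to M$ be the bundle with fibre $Y_n$ associated with the frame bundle, and let $\Gamma$ be its space of sections.

\begin{theorem}[\cite{BS}, \cite{H1}, \cite{H2}]\label{BSH}
Let $M$ be the interior of a compact manifold with possibly empty boundary. Then $C^*_\Delta(\Vect M;\Om^*(M))$ is a model for the bundle $E$, and $C^*(\Vect M)$ is a model for $\Gamma$. The inclusion of the diagonal cochains in $C^*(\Vect M;\Om^*(M))$ is a model for the evaluation map $\on{ev}:M\x\Gamma\to E$.
\end{theorem}

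Thus $F(x)$ defines a class $a\in H^m(E)$ whose restriction to a fibre is, up to sign, the image $\bar x\in H^m(W_n)$ of $x$. The class of $\eta_{x,z}$ corresponds, up to sign, to the slant product $\on{ev}^*a/z$.

\begin{lemma}\label{nonzero}
Let $M$ be any connected oriented manifold and let $z$ be nonzero in $H_q(M,\Q)$. If $m>0$ and $x\in H^m(W_n,\On)$ is not in $\cP$, then $\eta_{x,z}$ is not a coboundary.
\end{lemma}
\begin{proof}
By lemma \ref{algebra} we have $\bar x\ne0$. So $m>2n$, and there is $\phi\in\pi_m(Y_n)$ with $\<\bar x,\phi\>\ne0$. Suppose that $\eta_{x,z}$ has a primitive. Being continuous, the primitive depends only on the restrictions of its arguments to a compact set. So $\eta_{x,z}$ is a coboundary on $\Vect M'$, where $M'\supset z$ is the interior of a suitable compact connected $n$-dimensional submanifold.

Replace $E$ by its fibrewise rationalization. This does not change the real cohomology of $E|_{M'}$ or of its section space. Choose a section $s_0$ of $E$, a triangulation of $M$, and a rational $q$-cocycle $u$ with $u(z)\ne0$. We construct a section $s$ of $E$ over $S^{m-q}\x M$. It agrees with $s_0$ over $*\x M$ and over $S^{m-q}\x M^{(q-1)}$, and on $S^{m-q}\x M^{(q)}$ it differs from $s_0$ by the cochain $u\ox\phi$. Since $u$ is a cocycle, $s$ extends over $S^{m-q}\x M^{(q+1)}$. The further obstructions lie in the groups $H^i(M,\pi_*(Y_n)\ox\Q)$ with $i\ge q+2$, which vanish. Removing them does not alter $s$ over the $q$-skeleton.

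The restriction of $s$ to $M'$ is a sphere in the section space of $E|_{M'}$. On it the class $\on{ev}^*a/z$ takes the value $\pm u(z)\<\bar x,\phi\>\ne0$. This contradicts theorem \ref{BSH} for $M'$.
\end{proof}

\subsection{Germs of cochains}\label{germs}
Denote by $C^p_{\germ}(D)$ the space of germs along the diagonal of continuous left-invariant functions of $\bg=(g_0,\dots,g_p)\in D^{p+1}$. Each germ has a bounded representative. We call a germ \emph{local} if it depends only on the restrictions $g_a|_K$ to some compact set $K$. Up to enlarging $K$, this means that it is a function of the embeddings $g_0^{-1}g_a|_K$. Local germs form a subcomplex $C^*_{\loc}(M)$.

Fix a Riemannian metric, with exponential map $\on{Exp}$. If $g$ is close to the identity on a compact set, we write $g=\on{Exp}(\on{Log}g)$ there, with $\on{Log}g$ a vector field. For a cutoff function $\chi$ put $g^\chi=\on{Exp}(\chi\on{Log}g)$. This is a compactly supported diffeomorphism, equal to $g$ where $\chi=1$. Consequently $C^*_{\loc}(M)$ can be defined in terms of embeddings of compact sets close to the inclusion. Like $C^*(\Vect M)$, it is the direct limit of the corresponding complexes for the relatively compact open subsets of $M$.

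Put $\gamma_t(g,h)=g\circ\on{Exp}(t\on{Log}(g^{-1}h))$. For $\bg$ close to the diagonal define the cube
$$
\Box_\bg(t_1,\dots,t_p)=\gamma_{t_1}\bigl(g_0,\gamma_{t_2}(g_1,\dots\gamma_{t_p}(g_{p-1},g_p)\dots)\bigr)
$$
of embeddings of a given compact set. It is equivariant, and it depends only on the restrictions of the $g_a$ to a slightly larger set. Modulo degenerate cubes, its boundary is $\sum(-1)^a\Box_{(\dots\hat g_a\dots)}$. Put $\theta^\bg_a=\Box_\bg^{-1}\p\Box_\bg/\p t_a$. By Stokes' formula,
$$
(\sI\om)(\bg)=\int_{[0,1]^p}\om(\theta^\bg_1,\dots,\theta^\bg_p)\,dt
$$
defines a homomorphism of complexes $\sI:C^*(\Vect M)\to C^*_{\loc}(M)$.

If $M$ is closed and $f$ is a smooth function on $D^{p+1}$, put
$$
(\sD f)_g(X_1,\dots,X_p)=\sum_{\pi}\on{sgn}\pi\;\p_{t_1}\cdots\p_{t_p}f(g,g\exp t_1X_{\pi(1)},\dots,g\exp t_pX_{\pi(p)})\big|_{t=0}.
$$
This is the usual equivariant homomorphism from Alexander--Spanier cochains to differential forms on $D$. To lowest order, $\Box_\bg$ parametrizes an affine simplex, and therefore $\sD\sI\om=\om$.

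\section{The smoothing of local cochains}\label{smoothing}
\subsection{Measures on a diffeomorphism group}
Let $Q$ be a closed $n$-manifold. Then $\cG=\Diff Q$ is a regular Fr\'echet Lie group with Lie algebra $\fg=\Vect Q$ (\cite{KM}). Let $\|\cdot\|_r$ be the $C^r$-norm. We have
\begin{gather}
\|[X,Y]\|_r\le C_r(\|X\|_{r+1}\|Y\|_1+\|X\|_1\|Y\|_{r+1}),\label{bracket}\\
\|\Ad_{\exp v}Y\|_r\le C_r(\|Y\|_r+\|v\|_{r+1}\|Y\|_0)\quad\text{for }\|v\|_1\le1.\label{Ad}
\end{gather}
The first estimate follows from the interpolation inequalities. For the second, one differentiates $r$ times the transport equation for $\Ad_{\exp tv}Y$ and applies interpolation and Gronwall's lemma.

Put $N_j=2^{j^2}$ for $j\ge1$. There are operators of finite rank $\Theta_jX=\sum_l\lambda_{jl}(X)e_{jl}$, where the sum has at most $CN_j^n$ terms, such that for all $r,s\ge0$
\begin{equation}\label{Theta}
|\lambda_{jl}(X)|\le C\|X\|_0,\quad\|e_{jl}\|_r\le C_rN_j^r,\quad\|X-\Theta_jX\|_s\le C_{r+s}N_j^{-r}\|X\|_{r+s}.
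\end{equation}
Indeed, write $1=\sum\chi_\alpha^2$, with each $\chi_\alpha$ supported in a chart identified with part of a torus. Put $\Theta_jX=\sum\chi_\alpha\Lambda_j(\chi_\alpha X)$. Here $\Lambda_j$ is the Fourier multiplier $\psi(\cdot/N_j)$, and $\psi$ is an even bump function equal to $1$ near $0$.

Let $\cR$ be the space of sequences $R=(R_0,R_1,\dots)$ with $R_0=1$ and $R_r\ge1$, with the product topology. A \emph{gauge} is a sequence $\tau=(\tau_0,\tau_1,\dots)$ of continuous seminorms on $\fg$. Put
$$
B^\tau_R=\{X\in\fg:\tau_r(X)\le R_r\text{ for all }r\}.
$$

\begin{lemma}\label{measures}
Let $V$ be a neighbourhood of $e$ in $\cG$. There are a gauge $\tau$ and, for each $R\in\cR$, a probability measure $\mu_R$ and signed measures $X\mu_R$, linear in $X\in\on{span}B^\tau_R$, with the following properties.
\begin{enumerate}
\item For each $R$ these measures are supported in one compact subset of $V$. The total variation of $X\mu_R$ is bounded, uniformly in $R$ and $X\in B^\tau_R$.
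\item $\<f,X\mu_R\>=\frac d{dt}\big|_{t=0}\<f,\exp(tX)\mu_R\>$ for each smooth function $f$.
\item Let $f$ be a bounded continuous function on $\Xi\x V^{p+1}$, with $\Xi$ metrizable. Its integral against a product of $p+1$ measures of the types $\mu_R$ and $X\mu_R$ is jointly continuous in the point of $\Xi$ and in the parameters $R$ and $X\in B^\tau_R$ of the factors.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the Fr\'echet space of families $u=(u_{jl})$ with $\sup N_j^r|u_{jl}|<\infty$ for all $r$. Put $\hat u_j=\sum_lu_{jl}e_{jl}$ and $\Pi_j(u)=\exp\hat u_1\cdots\exp\hat u_j$. Choose functions $\beta_j$ of integral $1$, supported in $(1-2^{1-j},1-2^{-j})$, whose $r$th derivatives are $O(2^{j(r+1)})$. Then $u\mapsto\sum\beta_j\hat u_j$ is a continuous linear map from $\mathcal E$ to $C^\infty([0,1],\fg)$. By regularity of $\cG$, the limit $\Pi=\lim\Pi_j$ exists and is a smooth map $\mathcal E\to\cG$. Choose $\alpha\ge2n+3$ and $\varepsilon>0$ so that on the set
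$$
\mathcal B=\{u\in\mathcal E:|u_{jl}|\le\varepsilon N_j^{-\alpha}\}
$$
one has $\Pi(u)\in V$ and $\|\hat u_j\|_1\le1$. On $\mathcal B$ we also have $\|\hat u_j\|_r\le C_rN_j^{r-n-3}$.

We lift right-invariant vector fields through $\Pi$. For $X\in\fg$ and $u\in\mathcal B$ put $A_t=\Ad_{\exp(-t\hat u_j)}$ at step $j$, and define
$$
Y_1=X,\qquad\xi_{jl}=\lambda_{jl}(Y_j),\qquad Y_{j+1}=A_1Y_j-\int_0^1A_t\Theta_jY_j\,dt.
$$
Thus $\xi_{jl}$ is linear in $X$ and \emph{depends only on the $u_{j'l'}$ with $j'<j$}. The formula for the derivative of $\exp$ gives, by induction,
\begin{equation}\label{lift}
\Pi_j^{-1}d\Pi_j(\xi)=\Ad_{\Pi_j}^{-1}X-Y_{j+1}.
\end{equation}
Next, we have
$$
Y_{j+1}=A_1(Y_j-\Theta_jY_j)-\int_0^1\!\!\int_t^1A_s[\hat u_j,\Theta_jY_j]\,ds\,dt,
\qquad\|\Theta_jY_j\|_1\le CN_j^{n+1}\|Y_j\|_0.
$$
Fix $r\ge1$ and put $\kappa_j=\|Y_j\|_r+N_j^{r-1}\|Y_j\|_0$. Applying \eqref{bracket}--\eqref{Theta} to the last formula and to the definition of $Y_{j+1}$, we get respectively
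$$
\|Y_{j+1}\|_0\le C_rN_j^{-r}\kappa_j,\qquad\|Y_{j+1}\|_r\le C_r\kappa_j.
$$
The ratio $N_{j+1}^{r-1}/N_j^r=2^{(r-1)(2j+1)-j^2}$ is bounded in $j$. Hence $\kappa_j\le C_r^j\|X\|_r$, with a new constant, and so $\|Y_j\|_0\le C'_rN_j^{2-r}\|X\|_r$. Therefore the seminorms
$$
b_j(X)=\sum_l\sup_{u\in\mathcal B}|\xi_{jl}(X,u)|
$$
satisfy $b_j(X)\le C_rN_j^{n+2-r}\|X\|_r$ for all $r$. In particular $\xi\in\mathcal E$, and its truncations converge to it uniformly on $\mathcal B$. Passing to the limit in \eqref{lift}, we obtain
\begin{equation}\label{lift2}
d\Pi_u(\xi)=\tfrac d{dt}\big|_{t=0}\exp(tX)\Pi(u).
\end{equation}

Now put
$$
a_j(R)=\varepsilon\min_{0\le r\le j}R_rN_j^{-\alpha-r},\qquad\tau_r(X)=\varepsilon^{-1}\sup_j2^jN_j^{\alpha+r}b_j(X).
$$
Then $\tau$ is a gauge, and $b_j(X)\le2^{-j}a_j(R)$ for $X\in B^\tau_R$. The formula $u_{jl}=a_j(R)w_{jl}$ defines a continuous map $(R,w)\mapsto u$ from the product of $\cR$ and the compact cube $\{|w_{jl}|\le1\}$ to $\mathcal B$.

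Fix a smooth probability density $\rho$ with compact support in $(-1,1)$. Let $\nu$ be the product measure on the cube with all factors $\rho$, and let $\nu_{jl}$ be the same product with $\rho'$ in the place $(j,l)$. Define
$$
\<f,\mu_R\>=\int f(\Pi(u))\,d\nu,\qquad
\<f,X\mu_R\>=-\sum_{j,l}\frac1{a_j(R)}\int f(\Pi(u))\,\xi_{jl}(X,u)\,d\nu_{jl}.
$$
For $X\in B^\tau_R$ the terms with a given $j$ have total variation at most $2^{-j}\|\rho'\|_{L^1}$. This gives (1), and it gives (3) by uniform convergence. Property (2) follows from \eqref{lift2} on integrating by parts in $u_{jl}$, because $\xi_{jl}$ does not depend on this variable.
\end{proof}

\subsection{An auxiliary double complex}
Fix an open set $O\subset Q$. From now on we use only gauges \emph{carried by $O$}: there is a compact $K\subset O$ such that every $\tau_r(X)$ depends only on $X|_K$. These gauges form a directed set. For $\bR=(R^0,\dots,R^i)$ put $B^\tau_\bR=\bigcap_aB^\tau_{R^a}$.

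An element of $\cK^{i,k}$ is represented by a gauge $\tau$ and a family of alternating $k$-linear forms $y(\bR;\cdot)$ on the spaces $\on{span}B^\tau_\bR$, for $\bR\in\cR^{i+1}$. We require $y$ to be bounded and continuous on the set of $(\bR;X_1,\dots,X_k)$ with all $X_l\in B^\tau_\bR$. Two families are identified if they agree for some larger gauge. By boundedness, $y$ depends only on the restrictions $X_l|_K$.

Let $\de_\cR$ be the alternating sum of the omissions of the $R^a$. By \eqref{bracket} and the condition $R_0=1$, for each $\tau$ there is $\tau'$ with $[B^{\tau'}_R,B^{\tau'}_R]\subset B^\tau_R$ for all $R$. So the Lie algebra differential $d$ is also defined, and $\cK$ is a double complex with total differential $\de_\cR+(-1)^id$. Families independent of $R$ give a homomorphism $\iota:C^*(\Vect O)\to\cK^{0,*}$.

\begin{lemma}\label{rows}
The map $\iota$ induces an isomorphism of $H^*(\Vect O)$ onto the total cohomology of $\cK$.
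\end{lemma}
\begin{proof}
It suffices to show that $0\to C^k(\Vect O)\to\cK^{0,k}\to\cK^{1,k}\to\cdots$ is exact. The first map is injective, since $\bigcup_RB^\tau_R=\{\tau_0\le1\}$. For $k=0$ the insertion of a fixed point of $\cR$ is a contraction.

Let $k>0$, and let $y\in\cK^{i,k}$ satisfy $\de_\cR y=0$ for the gauge $\tau$. Choose $\chi\in C_c^\infty(O)$ equal to $1$ on $K$. Put $T_jX=\Theta_j(\chi X)$, $T_0=0$ and $\Delta_j=2^j(T_j-T_{j-1})$. By \eqref{Theta}, the formula
$$
\tau'_r(X)=\max\Bigl\{\|\chi X\|_0,\ \tau_r(X),\ \sup_j\tau_r(T_jX),\ \sup_j\tau_r(\Delta_jX)\Bigr\}
$$
defines a gauge carried by $O$. The operators $T_j$ have finite rank and are bounded in terms of $\|\chi X\|_0$. So for each $j$ there is $P^j\in\cR$ such that $T_{j-1}X$, $T_jX$ and $\Delta_jX$ lie in $B^\tau_{P^j}$ whenever $\tau'_0(X)\le1$.

Put $y_j(\bR;\bX)=y(\bR;T_j\bX)-y(\bR;T_{j-1}\bX)$, where $T_j$ is applied to all arguments. By multilinearity, $y_j$ is $2^{-j}$ times a sum of $k$ values of $y$ at vectors of the forms $T_{j-1}X_l$, $\Delta_jX_l$, $T_jX_l$. Hence the series
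$$
y'(R^1,\dots,R^i;\bX)=\sum_jy_j(P^j,R^1,\dots,R^i;\bX)
$$
is defined and converges uniformly for $X_l\in B^{\tau'}_{(R^1,\dots,R^i)}$. So $y'\in\cK^{i-1,k}$ if $i>0$. If $i=0$, then $y'$ is a form bounded on $\{\tau'_0\le1\}$, that is, $y'\in C^k(\Vect O)$. We have $\sum_jy_j=y$ by continuity. The equations $(\de_\cR y)_j(P^j,\bR;\bX)=0$ therefore give $y=\de_\cR y'$ for $i>0$ and $y=\iota y'$ for $i=0$.
\end{proof}

\begin{theorem}\label{vanEst}
For every manifold $M$ the map $\sI:C^*(\Vect M)\to C^*_{\loc}(M)$ is a quasi-isomorphism.
\end{theorem}
\begin{proof}
A relatively compact open subset of $M$ embeds in a closed manifold. By passing to the direct limit we may therefore assume that $M=O\subset Q$. We regard the elements of $C^*_{\loc}(O)$ as germs of cochains on $\cG$.

\emph{Step 1: a map to $\cK$.} Suppose that finitely many local cochains are given. Choose a compact $K\subset O$ such that they are functions of the $g_0^{-1}g_a|_K$. Choose a compact neighbourhood $K'\subset O$ of $K$, and $\chi\in C_c^\infty(O)$ equal to $1$ near $K'$. Take $V$ so small that the following hold:
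\begin{itemize}
\item the elements of $V$ map $K'$ into the interior of $\{\chi=1\}$;
\item on tuples from $V^2$ the given cochains are bounded and continuous, depend only on the $g_a|_{K'}$, and satisfy the given relations.
\end{itemize}
Let $\mu_R$ be as in lemma \ref{measures}.

Let $f$ be a smooth function on $\cG^{p+1}$, not necessarily invariant, that depends only on the $g_a|_{K'}$. For $i+k=p$ put
$$
f^\mu(R^0,\dots,R^i;g_0,\dots,g_k)=\sum\pm\<f,\ g_{b_0}\mu_{R^{a_0}}\ox\dots\ox g_{b_p}\mu_{R^{a_p}}\>.
$$
The sum is over the monotone lattice paths $(a_0,b_0),\dots,(a_p,b_p)$ from $(0,0)$ to $(i,k)$, with the shuffle signs. Put $\sJ f=\sD f^\mu$, where $\sD$ acts on the variables $g_b$. The shuffle map and $\sD$ commute with the differentials, and so does $\sJ$.

Each factor of a tensor product above contains only one of the $g_b$, so it is differentiated at most once. In this differentiation $X$ may be replaced by $\chi X$. By lemma \ref{measures}(2),
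\begin{equation}\label{J}
(\sJ f)(\bR)_g(X_1,\dots,X_k)=\<f,\ g\cdot\mathfrak m(\bR;\bX)\>
\end{equation}
whenever the $\chi X_l$ lie in the set $B^\tau_\bR$ of that lemma. Here $\mathfrak m(\bR;\bX)$ is a finite signed sum of products of the measures $\mu_{R^a}$ and $(\chi X_l)\mu_{R^a}$, and each $X_l$ occurs once in each product.

Formula \eqref{J} makes sense for continuous $f$. By lemma \ref{measures}, for a given local cochain $c$ it defines an element $\sJ c\in\cK$. Moreover $\sJ\de c$ is the total differential of $\sJ c$. Indeed, at a given point $(\bR;\bX)$ both sides are integrals of $c$ against compactly supported measures. They agree for smooth invariant functions of the $g_0^{-1}g_a|_K$, and by the Stone--Weierstrass theorem these approximate $c$ uniformly on compact sets.

\emph{Step 2: injectivity.} Let $\om$ be a cocycle with $s=\sI\om=\de b$, where $b$ is local. Apply step 1 to $s$ and $b$. Since $s$ is smooth, $\sD s^\mu$ is still defined if one of the $R^a$ is replaced by a symbol $*$, with $\mu_*$ the unit mass at $e$. Its values are finite sums of integrals of derivatives of $s$ against probability measures. If $V$ is small, these derivatives are bounded by products of continuous seminorms of the $\chi X_l$. So $y(\bR;\bX)=\sJ s(*,\bR;\bX)$ belongs to $\cK$.

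The cocycle identity for $\sJ s$, evaluated at $(*,\bR)$, says that the total differential of $y$ is $\sJ s-\iota\sD s=\sJ s-\iota\om$. As $\sJ s$ is the total differential of $\sJ b$, the cocycle $\iota\om$ is exact. By lemma \ref{rows}, so is $\om$.

\emph{Step 3: integration of elements of $\cK$.} Fix a gauge $\tau$. For $\bg$ close to the diagonal, consider the compact set of all vectors $\theta^\bh_a(t)$ and $\p\theta^\bh_a(t)/\p t_b$, where $\bh$ runs over $\bg$ and its faces. Let $R(\bg)_r$ be the maximum of $1$ and of the values of $\tau_r$ on this set. Near the diagonal $R(\bg)_0=1$, so $R(\bg)\in\cR$. The map $\bg\mapsto R(\bg)$ is continuous, invariant and local.

Consider formal sums of symbols $\bR\ox\bh$, with the boundary operator of a tensor product. Put $R*(\bR\ox\bh)=(R,\bR)\ox\bh$, and define inductively
$$
\Psi(\bg)=R(\bg)\ox\bg+R(\bg)*\Psi(\p\bg).
$$
Induction gives $\p\Psi=\Psi\p$. In each term $\bR\ox\bh$ of $\Psi(\bg)$, every $R^a$ is the value of $R(\cdot)$ on a face containing $\bh$. So the $\theta^\bh_a$ and their first derivatives lie in $B^\tau_\bR$. For $y\in\cK$ with gauge $\tau$ we can therefore put
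$$
\<y,\bR\ox\bh\>=\int_{[0,1]^k}y(\bR;\theta^\bh_1,\dots,\theta^\bh_k)\,dt,\qquad(\sI_\tau y)(\bg)=\<y,\Psi(\bg)\>.
$$
Then $\sI_\tau y\in C^*_{\loc}(O)$ and $\sI_\tau\iota=\sI$.

The difference quotients of the $\theta^\bh_a$ lie in the closed convex set $B^\tau_\bR$, on which $y$ is continuous. So $y(\bR;\theta,\dots,\theta)$ is a form of class $C^1$ on the cube. The Maurer--Cartan equation and Stokes' formula show that $\sI_\tau$ commutes with the differentials, provided $\tau$ is large enough for both $y$ and its differential.

\emph{Step 4: surjectivity.} Let $c$ be a local cocycle. By lemma \ref{rows}, $\sJ c$ is cohomologous to some $\iota\om$. So for large $\tau$ the cocycle $\sI_\tau\sJ c$ is cohomologous to $\sI\om$. It remains to compare it with $c$.

By \eqref{J}, the functional $f\mapsto\<\sJ f,\Psi(\bg)\>$ is given by a compactly supported measure $\Phi(\bg)$ on the $(p+1)$st power of the space of embeddings $K'\to Q$. The assignment $\Phi$ is equivariant and local, and $\Phi(g)$ has mass $1$ for $p=0$. Testing on smooth $f$ and using Stokes' formula, we get $\p\Phi=\Phi\p$. Define inductively
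$$
\mathsf h(\bg)=g_0\ox\bigl(\Phi(\bg)-\bg-\mathsf h(\p\bg)\bigr),
$$
where points stand for unit masses. Then $\p\mathsf h+\mathsf h\p=\Phi-1$.

For $\bg$ close to the diagonal, all these measures are supported on tuples from $g_0V^2$, where $\de c=0$. Hence $\sI_\tau\sJ c-c=\de b$ with $b(\bg)=\<c,\mathsf h(\bg)\>$. The cochain $b$ is invariant and local, and it is continuous by lemma \ref{measures}(3).
\end{proof}

\section{Cochains on open manifolds}\label{open}
\subsection{Bounded cocycles on a collar}
Let $K_0\subset M$ be a compact $n$-dimensional submanifold with boundary $N$, and let $N\x[0,\infty)\subset M$ be an exterior collar. Put $K_s=K_0\cup N\x[0,s]$. For $t<\infty$ let $H(s,t)$ be the group of diffeomorphisms of $M$ supported in $N\x[s,t]$. If $M=\bigcup K_s$, let $H(s,\infty)$ be the group of diffeomorphisms fixing $K_s$ pointwise.

\begin{lemma}\label{bounded}
Let $\Xi$ be metrizable and $k>0$. Let $F$ be a bounded continuous function on $\Xi\x H(s,t)^k$ that is an inhomogeneous cocycle for each $\xi\in\Xi$. In each of the following cases the restriction of $F$ to $H(s',t')$ is the coboundary of a bounded continuous function on $\Xi\x H(s',t')^{k-1}$:
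\begin{enumerate}
\item[(A)] $M=\bigcup K_s$, $t=t'=\infty$ and $s'=s+1$;
\item[(B)] $s<s'<t'<t<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(A) Subtracting a coboundary, we may assume that $F(\xi;e,\dots,e)=0$. Each neighbourhood of $e$ contains some $H(r,\infty)$. Using partitions of unity, choose continuous functions $s=s_0<s_1<s_2<\cdots$ on $\Xi$ such that $|F(\xi;\cdot)|\le2^{-j}$ on $H(s_j(\xi),\infty)$ for $j\ge1$.

Choose $T_j\in H(s_j,\infty)$, depending continuously on $\xi$, that maps $K_{s_j+1}$ onto $K_{s_{j+1}+1}$. Let $F_j$ be the cocycle on $H(s+1,\infty)$ obtained from $F$ by conjugating the arguments by $T_{j-1}\cdots T_0$. Then $F_j\to0$ uniformly. The standard homotopy for conjugation by $T_j$ gives $F_j-F_{j+1}=\de b_j$, where $b_j$ is a signed sum of $k$ values of $F$ on $H(s_j,\infty)$. So $\sum b_j$ converges uniformly, and it is the required primitive.

(B) For a compact interval $T$, let $\ell_*(T)$ be the $\ell^1$-completed bar complex of the group $H(T)$. Call an operator \emph{admissible} if it is an absolutely convergent linear combination of operators induced by continuous maps between powers of such groups. The transpose of an admissible operator preserves bounded continuous functions with parameters. So it suffices to prove the following claim. If $T\subset\on{int}T'$, there are admissible operators $\mathsf s_i:\ell_i(T)\to\ell_{i+1}(T')$ for $i\le k$, with $\mathsf s_0=0$, such that $\p\mathsf s_i+\mathsf s_{i-1}\p$ is the inclusion for $1\le i\le k$.

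We use induction on $k$. Choose intervals $T\subset T_1\subset T_2\subset T'$, each in the interior of the next. Take operators $\mathsf s_i$ for $T\subset T_1$ and $\mathsf s'_i$ for $T_1\subset T_2$ in degrees $i<k$. Choose $a,b\in H(T')$ that map $N\x T_2$ onto disjoint subsets of $N\x T_1$. Then $\varphi_2(g,h)=aga^{-1}bhb^{-1}$ is a homomorphism $H(T_2)^2\to H(T_1)$. Put $\varphi(g)=\varphi_2(g,g)$.

Let $\zeta\in\ell_k(T_1)$ be a cycle. The Alexander--Whitney map sends its diagonal image to $\zeta\ox1+1\ox\zeta+w$. Here $w$ is a cycle whose bidegrees are $(i,k-i)$ with $0<i<k$, so $w=\p(\mathsf s'\ox1)w$. Apply the shuffle map and $\varphi_2$, and use the Eilenberg--Zilber homotopy and the homotopies for conjugation by $a$ and $b$. We get
$$
\zeta=\tfrac12\varphi\zeta+\p\mathsf F\zeta,
$$
with an admissible operator $\mathsf F:\ell_k(T_1)\to\ell_{k+1}(T')$. Since $\varphi\zeta$ is again a cycle of $\ell_k(T_1)$ and $\|\varphi\zeta\|\le\|\zeta\|$, iteration gives $\zeta=\p\sum_{j\ge0}2^{-j}\mathsf F\varphi^j\zeta$. It remains to put $\mathsf s_k=\sum_{j\ge0}2^{-j}\mathsf F\varphi^j(1-\mathsf s_{k-1}\p)$.
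\end{proof}

\begin{theorem}\label{localization}
For every $M$ the inclusion $C^*_{\loc}(M)\to C^*_{\germ}(D)$ is injective in cohomology. If $M$ is the interior of a compact manifold, it is a quasi-isomorphism.
\end{theorem}
\begin{proof}
For closed $M$ the two complexes coincide. For open $M$ we treat two situations at once.
\begin{enumerate}
\item[(A)] $M=\bigcup K_s$, the number $s$ ranges over $(0,\infty)$, $t=\infty$ and $D^t=D$.
\item[(B)] $K_0$ is arbitrary, $s$ ranges over $(0,1)$, $t$ ranges over $(2,3)$, and $D^t$ is the group of diffeomorphisms supported in $K_t$.
\end{enumerate}
Let $O$ be the union of the allowed $K_s$. We use only those neighbourhoods $U$ of $e$ that are defined by conditions on the restriction to an allowed $K_s$. Let $\bar C^k$ be the direct limit of the spaces of bounded continuous invariant functions on $\{\by\in(D^t)^{k+1}:y_0^{-1}y_b\in U\}$, as $U$ shrinks and $t$ decreases. Its elements that depend only on the restrictions to an allowed $K_s$ form the complex $C^*_{\loc}(O)$.

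We claim that $C^*_{\loc}(O)\to\bar C^*$ is a quasi-isomorphism. In case (A) this is the second assertion. For the first assertion, let a local cocycle be equal to $\de b$ in $C^*_{\germ}(D)$. Choose $K_0$ so large that it carries the cocycle and defines a neighbourhood on which $b$ is bounded and the equality holds. Then restrict to $D^t$ and apply case (B).

Define $A^{p,k}$ in the same way as $\bar C^k$, using functions $f(\bx;\by)$ of $p+1$ and $k+1$ variables that depend on the $x_a$ only through their restrictions to an allowed $K_s$. The rows of this double complex are contracted by $f\mapsto f(y_0,\bx;\by)$, with kernel $\bar C^k$ in degree $0$. The kernel of $A^{p,0}\to A^{p,1}$ is $C^p_{\loc}(O)$. So it remains to prove that the columns are exact for $k>0$.

Let $f$ be a cocycle in $\by$. Put $F(\xi;\by)=f(e,\xi;\by)$ for $\xi\in U^p$ and $\by\in U^{k+1}$. We may assume that $U$ is defined on the set $K_s$ that carries $f$, and that its elements map $K_s$ into $K_{s_1}$ for an allowed $s_1$. Then $H(s_1,t)U=U$. By invariance and locality,
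$$
F(\xi;h\by)=F(\xi;\by)\quad\text{for }h\in H(s_1,t).
$$
So $F$ restricts to a bounded homogeneous cocycle of the group $H(s_1,t)$, with parameter $\xi$. By lemma \ref{bounded} it has a bounded continuous primitive $F'$ on $H(s_2,t')$, for some allowed $s_2$ and $t'$.

Choose $\chi\in C_c^\infty(O)$ equal to $1$ near $K_{s_2}$, and an allowed $s_3$ with $\on{supp}\chi\subset\on{int}K_{s_3}$. On a smaller neighbourhood $U'$ of $e$ in $D^{t'}$, the map $r(y)=y(y^\chi)^{-1}$ takes values in $H(s_2,t')\subset U$. It satisfies $r(hy)=hr(y)$ for $h\in H(s_3,t')$. The prism homotopy between $\by$ and $r(\by)$ shows that
$$
F''(\xi;\by)=F'(\xi^\chi;r(\by))\pm\sum_b(-1)^bF\bigl(\xi;y_0,\dots,y_b,r(y_b),\dots,r(y_{k-1})\bigr)
$$
is, for one choice of the sign, a primitive of $F$. It is bounded, continuous, local in $\xi$, and invariant under $\by\mapsto h\by$ for $h\in H(s_3,t')$. Therefore the function $F''(x_0^{-1}x_1,\dots,x_0^{-1}x_p;x_0^{-1}\by)$ is local in all the $x_a$, including $x_0$. It is a primitive of $f$ in $A^{p,k-1}$.
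\end{proof}

\section{The proof of the main results}\label{results}

\begin{theorem}\label{main}
Let $M$ be a connected oriented $n$-manifold, let $q$ be the largest degree with $H^q(M)\ne0$, and let $G$ be $D$ or $D_+$. For each $m>0$ the kernel of
$$
L_M:H^m(W_n,\On)\to H^{m-q}_{\cont}(G,H^q(M))
$$
is contained in $\cP^m$.
\end{theorem}
\begin{proof}
Choose a smooth $q$-cycle $z$ that is nonzero in $H_q(M,\Q)$. For $f\in C^p(G,\Om^{q+k}(Z))$ with $k\ge0$, define an element of $C^{p+k}_{\germ}(D)$ by
$$
(\mathsf Zf)(g_0,\dots,g_{k+p})=\int_{\Box_{(g_0,\dots,g_k)}\cdot\tilde\sigma(z)}f(g_k,\dots,g_{k+p}).
$$
Put $\mathsf Zf=0$ for forms of degree $<q$. Since $z$ is a cycle, Stokes' formula gives $\de\mathsf Zf=\mathsf Zdf+(-1)^k\mathsf Z\de f$. So $\mathsf Z$ is a homomorphism of complexes, up to the usual signs. It vanishes on cochains with values in exact $q$-forms, and $\mathsf Z\om_x=\sI\eta_{x,z}$.

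If $L_M(x)=0$, then $\sI\eta_{x,z}$ is a coboundary in $C^*_{\germ}(D)$ by \eqref{Lzero}. By theorems \ref{localization} and \ref{vanEst}, $\eta_{x,z}$ is a coboundary in $C^*(\Vect M)$. By lemma \ref{nonzero}, $x\in\cP$.
\end{proof}

The next proof uses the fibre homotopy invariance of the vertical Pontrjagin classes of bundles with aspherical fibre, a phenomenon studied in \cite{BFJ} and \cite{HLLR}. We include the short argument that we need.

\begin{theorem}\label{hyp}
Let $M$ be a closed oriented hyperbolic manifold of dimension $n\ge3$. Then, for each $m>0$, the kernel of $L_M:H^m(W_n,\On)\to H^{m-n}_{\cont}(D_+,\R)$ is exactly $\cP^m$.
\end{theorem}
\begin{proof}
First we show that the real Pontrjagin classes of the vertical tangent bundle $T_v$ of the universal bundle $ED_+\x_{D_+}M$ vanish. By Mostow rigidity, the diffeomorphisms homotopic to the identity form an open subgroup of finite index. By transfer it suffices to consider the universal bundle $\mathcal M\to B$ of this subgroup. Since $M$ is aspherical and $\pi_1M$ has trivial centre, the space of self-maps of $M$ homotopic to the identity is weakly contractible. So there is a fibre homotopy trivialization $f:\mathcal M\to M$.

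The rational homology of $B$ is spanned by maps $N\to B$ from closed stably framed manifolds. The induced smooth bundle $\mathcal M_N$ is homotopy equivalent to $N\x M$, and it is stably tangent to $T_v$. The Novikov conjecture holds for $\pi_1M$ (\cite{K}); that is, higher signatures over $M=B\pi_1M$ are oriented homotopy invariants. The Pontrjagin forms of $M$ vanish. Hence, for the Hirzebruch classes $\mathcal L_i$ with $i>0$ and for all $u\in H^*(M)$,
$$
\<\mathcal L_i(T_v)f^*u,[\mathcal M_N]\>=\<\mathcal L_i(N\x M)\,u,[N\x M]\>=0.
$$
By Poincar\'e duality on $M$, the images of the classes $f^*u\cap[\mathcal M_N]$ span $H_*(\mathcal M)=H_*(B\x M)$. So all $\mathcal L_i(T_v)$ vanish, and so do the Pontrjagin classes.

Next we carry this over to continuous cohomology. Replace $Z$ by its quotient of a sufficiently large finite jet order. The pullback of $TM$ to $Z$ has a $D_+$-invariant connection $\nabla$, given by the Gelfand--Kazhdan form. Up to sign, $\om_{c_{2i}}$ is the trace of the $2i$th power of its curvature.

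The manifolds $D_+^p\x Z$ are smoothly paracompact (\cite{KM}). So the double complex $\Om^*(D_+^\bullet\x Z)$ computes the cohomology of $ED_+\x_{D_+}Z\simeq ED_+\x_{D_+}M$. In this complex a characteristic class of $T_v$ is represented by the integrals over $\Delta^p$ of the Chern--Weil forms of $\sum t_a\nabla_a$, where $\nabla_0,\dots,\nabla_p$ are the pullbacks of $\nabla$ by the vertex maps (\cite{Du}).

Restriction to the slices $\{\bg\}\x Z$ is a homomorphism from this double complex to $C^*(D_+;\Om^*(Z))$. On each slice the $\nabla_a$ coincide, because $\nabla$ is invariant. So the restricted cocycle is the Chern--Weil form of $\nabla$ for $p=0$ and is zero for $p>0$. It follows that $\om_{c_{2i}}$ has a primitive $\beta$ in $C^*(D_+;\Om^*(Z))$.

For any cocycle $y\in C^*(W_n,\On)$, the cochain $\beta\wedge\om_y$ is then a primitive of $\om_{c_{2i}y}$. Thus $L_M(\cP)=0$. The opposite inclusion is theorem \ref{main}.
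\end{proof}

Theorems \ref{main} and \ref{hyp} and lemma \ref{algebra} give the exact range in which the statement of \cite[Corollary 4.11]{L} holds.

\begin{corollary}\label{range}
Let $m>2n$. The map $L_M$ is injective in degree $m$ for all closed oriented $n$-manifolds if and only if $\cP^m=0$, and in that case it is injective for all connected oriented $n$-manifolds. This condition holds if $n\le3$ or $m\le2n+4$. It fails for $m=2n+5$ and every $n\ge4$.
\end{corollary}

\begin{theorem}\label{Rn}
For $M=\R^n$ the map $L_M$ is a ring isomorphism
$$
H^*(W_n,\On)\cong H^*_{\cont}(\Diff\R^n,\R).
$$
\end{theorem}
\begin{proof}
Put $S=S(\R^n)$. The map $j:D\to S$, $g\mapsto j^\infty_0g$, is equivariant, and both spaces have $\On$ as a deformation retract. First we show that the inclusion of invariant forms
\begin{equation}\label{abs}
C^*(W_n)\to C^*(D;\Om^*(S))
\end{equation}
is a quasi-isomorphism.

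Let $B^{p,k}$ be the space of germs of continuous invariant functions $f(\bx;\by)$ on $D^{p+1}\x D^{k+1}$ along the set $y_0=\dots=y_k$. The rows of this double complex are contracted by $f\mapsto f(y_0,\bx;\by)$. So the inclusion $C^*_{\germ}(D)\to B$ is a quasi-isomorphism.

Putting $x_0=e$, we identify the $p$th column with the global sections of a complex of soft sheaves on the metrizable space $D^p\x D$. This complex is the Alexander--Spanier resolution, in the last factor, of the inverse image of the sheaf of continuous functions on $D^p$. By homotopy invariance of sheaf cohomology, the last factor may be replaced by the compact manifold $\On$. So the cohomology of the column is $C(D^p)\ox H^*(\On)$.

The $p$th column of $C^*(D;\Om^*(S))$ has the same cohomology, by the retraction of $S$ onto $\On$ and the Hodge decomposition on $\On$. Integration of $f(\bx)$ over $j\circ\Box_\by$ is a homomorphism of double complexes $C^*(D;\Om^*(S))\to B$. On the cohomology of the columns it induces the de Rham isomorphism of $\On$, so it is a quasi-isomorphism. Its composite with \eqref{abs} is
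$$
C^*(W_n)\to C^*(\Vect\R^n)\xrightarrow{\ \sI\ }C^*_{\loc}(\R^n)\to C^*_{\germ}(D)\to B.
$$
The first arrow, given by Taylor expansion at $0$, is a quasi-isomorphism (\cite{F}). So are the next two, by theorems \ref{vanEst} and \ref{localization}. This proves that \eqref{abs} is a quasi-isomorphism.

The group $\On$ acts on $S$ on the right and commutes with $D$. So \eqref{abs} commutes with this action and with contraction by elements of $\mathfrak{so}(n)$. Averaging over $\On$ and filtering by polynomial degree, we see that it induces a quasi-isomorphism of the Cartan models of $\On$-equivariant cohomology.

The $\mathfrak{so}(n)$-component of the Gelfand--Kazhdan form is an invariant connection form. It makes both sides of \eqref{abs} into modules over the Weil algebra. By Cartan's theorem (\cite{GS}), the equivariant cohomology of such a module is the cohomology of its basic subcomplex. Therefore $C^*(W_n,\On)\to C^*(D;\Om^*(Z))$ is a quasi-isomorphism of differential algebras. Since $Z$ is contractible, the cohomology ring of the target is $H^*_{\cont}(D,\R)$, and the induced map is $L_M$.
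\end{proof}

\begin{example}
The Poincar\'e polynomial of $H^*_{\cont}(\Diff\R,\R)$ is $1+t^3$. So the Godbillon--Vey cocycle written out in \cite{L} spans all the continuous cohomology of this group in positive degrees. For $\Diff\R^2$ the polynomial is $1+t^4+2t^5$, with basis $1$, $c_2$, $h_1c_1^2$, $h_1c_2$.
\end{example}

\begin{example}
Let $n=4$ and $x=h_3c_2^2\in H^{13}(W_4,\on{O}(4))$. The corresponding class in $H^{13}_{\cont}(\Diff\R^4,\R)$ is nonzero. For every closed oriented hyperbolic $4$-manifold, the corresponding class in $H^9_{\cont}(D_+,\R)$ is zero.
\end{example}

Both bounds in $0\subset\ker L_M\subset\cP$ are thus attained. We have not determined the kernel for each individual manifold. By the proof of theorem \ref{hyp}, it depends on the Pontrjagin classes of the universal $M$-bundle. Nor do our arguments decide whether the nonzero classes remain nonzero on the discrete group.

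\end{document}
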